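\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\symS}{\mathbb{S}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\val}{val}

\title[A short proof of the recursion for $H^*(\Mbar_{0,n})$]
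{A short proof of the recursive algorithm for representations
on the cohomology of $\Mbar_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Kiem and Lee found three plethystic identities which recursively
determine the $\symS_n$-representations on $H^*(\Mbar_{0,n})$. We prove
these identities by applying one elementary variant of the Leray--Hirsch
theorem twice, to the universal curve and to the Kapranov map. The proof
needs no blowups, wall crossings, mixed Hodge theory or presentation of the
cohomology ring. It identifies the auxiliary series in the recursion with
the character of the classes that vanish on every fiber of the Kapranov map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Relabeling the marked points of a stable rational curve defines an action of
the symmetric group $\symS_n$ on Knudsen's moduli space $\Mbar_{0,n}$
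\cite{Knu}. The main theorem of Choi, Kiem and Lee in \cite{CKL2} determines
the resulting representations on $H^*(\Mbar_{0,n})$ by three short
identities (Theorem~\ref{thm:main}). The geometry used to establish them is
much more elaborate than the identities themselves, which suggests the
following.

\begin{problem}
Read the three identities directly from natural maps out of $\Mbar_{0,n+1}$.
\end{problem}

We show that it suffices to look at the fibers of the universal curve and of
the Kapranov map,
\[
\pi:\Mbar_{0,n+1}\lra\Mbar_{0,n}
\qquad\text{and}\qquad
\kappa:\Mbar_{0,n+1}\lra\PP^{n-2}.
\]

\subsection{Representations on the cohomology of $\Mbar_{0,n}$}
Earlier computations of these representations follow two main routes.

The first is by stratification. Getzler \cite{Get} summed over the strata
indexed by dual trees, as Manin \cite{Man} did for the Betti numbers. In the
streamlined form due to Getzler and Pandharipande \cite{GP}, one computes
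the equivariant classes of configuration spaces, divides by the
automorphisms of the line, and assembles the strata by an identity for
trees. Deligne's theory of weights is needed to add up the strata and to
recover individual cohomology groups. One can reach Theorem~\ref{thm:main}
from there by a plethystic change of variables. In particular, Kiem
\cite[Theorem~A]{Kie} obtains the plethystic inverse of the series $Q^+$
below in closed form from Getzler's formula for configuration spaces.

The second is by blowups. Bergstr\"om and Minabe \cite{BM} used moduli
spaces of weighted pointed curves. The proof in \cite{CKL2} rests on two
results of \cite{CKL1}. One \cite[Theorem~4.8]{CKL1} compares
$\Mbar_{0,n+1}$ with $\Mbar_{0,n}$ through wall crossings of quasimap
spaces, with an additional GIT argument for even $n$. The other
\cite[Proposition~5.12]{CKL1} writes $H^*(\Mbar_{0,n+1})$ as a sum over
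trees, by following the blowups that factor $\kappa$ and then those that
describe their centers.

\subsection{Recursive algorithm}\label{ss:statement}
Let $\symS_n$ act on $\Mbar_{0,n+1}$ fixing the last marking. With the
notation for symmetric functions recalled in \S\ref{ss:plethysm}, put
\begin{align*}
P&=1+\sfh_1+\sfh_2+\sum_{n\ge3}P_n,
&P_n&=\sum_k\ch_{\symS_n}\bigl(H^{2k}(\Mbar_{0,n})\bigr)t^k,\\
Q&=1+\sfh_1+\sum_{n\ge2}Q_n,
&Q_n&=\sum_k\ch_{\symS_n}\bigl(H^{2k}(\Mbar_{0,n+1})\bigr)t^k.
\end{align*}

A third series is defined combinatorially. For a finite set $I$, a
\emph{weighted rooted tree on $I$} is a finite tree with one output leg,
with input legs labeled bijectively by $I$, and with an integer $w(v)$ at
each vertex. The vertex carrying the output is the \emph{root}. We require
$0\le w(v)\le\val(v)-3$ at the root and $0<w(v)\le\val(v)-3$ elsewhere,
where $\val(v)$ counts the edges and legs at $v$. Trees are taken up to
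isomorphism. The \emph{weight} of a tree is $\sum_vw(v)$, and the tree is
\emph{positive} if $w>0$ at the root. Let $Q^+_{n,k}$ be the Frobenius
characteristic of the permutation representation on the positive trees of
weight $k$ on $[n]=\{1,\dots,n\}$, and put
\[
Q^+=\sfh_1+\sum_{n\ge2,\,k>0}Q^+_{n,k}t^k.
\]
This is the series of \cite{CKL2}, where $Q^+_{n,k}$ is written as a sum
over $\symS_n$-orbits.

\begin{theorem}[{\cite[Theorem~1.3]{CKL2}}]\label{thm:main}
The following identities hold.
\begin{enumerate}
\item $(1+t)P=(1+t+\sfh_1t)Q-t\,\sfs_{(1,1)}\circ Q$.
\item $Q^+=\sfh_1+\sum_{r\ge3}\bigl(\sum_{i=1}^{r-2}t^i\bigr)(\sfh_r\circ Q^+)$.
\item $Q=\Exp(Q^+):=\sum_{r\ge0}\sfh_r\circ Q^+$.
\end{enumerate}
\end{theorem}

\subsection{Cohomology of the fibers}
For both $\pi$ and $\kappa$, we exhibit global classes such that, on any
fiber, those which do not vanish form a basis of its cohomology. This forces
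the direct images of $\Q$ to be sums of constant sheaves on closed
subvarieties, and the Leray spectral sequence degenerates by parity
(Lemma~\ref{lem:LH}). For $\pi$ the outcome is (1). For $\kappa$ the
subvarieties are linear spaces $\PP^{r-2}$, and the outcome is (2) and (3)
together. We also obtain a description of $Q^+$ without trees.

\begin{theorem}\label{thm:meaning}
For $n\ge2$, the classes in $H^{2k}(\Mbar_{0,n+1})$ that restrict to zero on
every fiber of $\kappa$ form a representation with Frobenius characteristic
$Q^+_{n,k}$.
\end{theorem}

In contrast with the blowup route, we construct no intermediate moduli space
and do not distinguish even from odd $n$. In contrast with the
stratification route, we use no open stratum, weight filtration or
plethystic logarithm. We assume nothing about $H^*(\Mbar_{0,n})$, not even
that it vanishes in odd degrees. The inputs are textbook topology, the
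standard meaning of plethysm, and the basic properties of stable curves
listed in \S\ref{ss:curves}.

Several ingredients have precedents. Lemma~\ref{lem:LH} adapts the usual
sheaf-theoretic proof of the Leray--Hirsch theorem. Without the group
action, Proposition~\ref{prop:curve} is Keel's recursion for the Betti
numbers \cite{Kee}; see \cite{BHMPW} for an analogue for matroids. Eur,
Ferroni, Matherne, Pagaria and Vecchi \cite{EFMPV} use the same fibers of
$\kappa$, for general wonderful compactifications, to explain a recursion
for Poincar\'e polynomials through the additivity of virtual Poincar\'e
polynomials. Bases indexed by weighted trees go back to Yuzvinsky
\cite{Yuz}. Etingof, Henriques, Kamnitzer and Rains \cite{EHKR} deduced from
a presentation of the ring $H^*(\Mbar_{0,n+1})$ that it is graded by set
partitions. Our decomposition \eqref{eq:first} has the same indexing, and
its form was suggested by the structure theory of Hopf monoids in species
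\cite{AM}. None of these results is used below. What we add is the single
induction of Proposition~\ref{prop:kap}, which produces that decomposition
and the recursion at once.

\subsection{The layout}
Section~\ref{s:prelim} fixes notation and proves the topological lemma. It
is applied to $\pi$ in \S\ref{s:curve} and to $\kappa$ in
\S\ref{s:recursion}.

\medskip
Varieties are complex and carry the analytic topology. Cohomology and
representations have coefficients in $\Q$. A graded vector space is
\emph{even} if it vanishes in odd degrees.

\section{Preliminaries: plethysm, stable curves and direct images}
\label{s:prelim}

The first two subsections state the standard facts that we quote. The third
contains our one topological lemma.

\subsection{Plethysm}\label{ss:plethysm}
We write $\sfh_r$, $\sfp_r$ and $\sfs_\lambda$ for the complete, power sum
and Schur functions in $x_1,x_2,\dots$, and $\ch_{\symS_n}$ for the
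Frobenius characteristic. The plethysm $F\circ G$ is a ring homomorphism in
$F$, and $\sfp_r\circ G$ is obtained from $G$ by raising $t$ and all $x_i$
to the $r$-th power. Since
$\sfs_{(1,1)}=\sfh_1^2-\sfh_2=\frac12(\sfp_1^2-\sfp_2)$, we have
$\sfs_{(1,1)}\circ1=0$ and
\begin{equation}\label{eq:wedge}
\sfs_{(1,1)}\circ(F+G)=\sfs_{(1,1)}\circ F+FG+\sfs_{(1,1)}\circ G.
\end{equation}

A \emph{species} $U$ assigns to each nonempty finite set $I$ an even
finite-dimensional graded vector space $U_I$, functorially in bijections.
Its characteristic is
$\ch U=\sum_{n\ge1,\,k\ge0}\ch_{\symS_n}(U_{[n]}^{2k})t^k$. For a set
partition $\rho$ of $I$, let $|\rho|$ be the number of blocks and let
$U_\rho=\bigotimes_{B\in\rho}U_B$. The usual interpretations of plethysm and
product (\cite[Chapter~I, \S\S7--8 and Appendix~A]{Mac},
\cite[\S7]{GeKa}) read
\begin{align}
\ch\Bigl(I\mapsto\bigoplus_{|\rho|=r}U_\rho\Bigr)&=\sfh_r\circ\ch U,
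\label{eq:sym}\\
\ch\Bigl(I\mapsto\bigoplus_{(A,B)}U_A\otimes U_B\Bigr)&=(\ch U)^2,
\label{eq:square}
\end{align}
where $(A,B)$ runs over ordered pairs of nonempty sets with $I=A\sqcup B$.
The part of \eqref{eq:square} invariant under exchanging the two factors is
\eqref{eq:sym} with $r=2$. So the anti-invariant part has characteristic
$\sfs_{(1,1)}\circ\ch U$.

\subsection{Stable curves}\label{ss:curves}
For $|I|\ge2$, let $M_I$ be the moduli space of stable rational curves
marked by $I\sqcup\{\infty\}$, so that $M_{[n]}=\Mbar_{0,n+1}$. For $|I|=1$,
let $M_I$ be a point. We use the following facts \cite{Knu}.
\begin{itemize}
\item $M_I$ is a smooth irreducible projective variety, $\Mbar_{0,3}$ is a
point, and the cross ratio identifies $\Mbar_{0,4}$ with $\PP^1$.
\item For nonempty $B\subset I$, forgetting the markings in $I\setminus B$
and stabilizing defines a morphism $f_B:M_I\to M_B$. These morphisms are
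compatible with composition and relabeling.
\item Call $[n]=A\sqcup B$ a \emph{splitting} if $|A|,|B|\ge2$. The curves
$C=C_A\cup C_B$ with a node separating $A$ from $B$ form a divisor
$D_{A,B}\cong M_A\times M_B$ in $\Mbar_{0,n}$. The nodes of a curve $C$
correspond bijectively to the unordered splittings with $C\in D_{A,B}$.
\item The map $\pi$ forgetting the last marking is the universal curve. Near
a node separating $A$ from $B$, it has the local form
$(x,y,u)\mapsto(xy,u)$, where the first coordinate on the target cuts out
$D_{A,B}$.
\end{itemize}

\subsection{A Leray--Hirsch lemma with supports}
Let $f:X\to Y$ be a morphism of projective varieties, with fibers $X_y$.
Recall that the stalk of $R^qf_*\Q$ at $y$ is $H^q(X_y)$, and that there is
a natural spectral sequence $H^p(Y,R^qf_*\Q)\Rightarrow H^{p+q}(X)$
\cite[Chapter~IV]{Bre}.

Suppose that $f$ is equivariant for a finite group $G$. Suppose also that we
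are given the following data, where $\alpha$ runs over a finite $G$-set:
\begin{itemize}
\item nonempty connected closed subvarieties $Y_\alpha\subset Y$ with even
cohomology, such that $gY_\alpha=Y_{g\alpha}$;
\item an even finite-dimensional graded representation
$W=\bigoplus_\alpha W_\alpha$ of $G$, with graded summands such that
$gW_\alpha=W_{g\alpha}$;
\item a graded $G$-equivariant linear map $\phi:W\to H^*(X)$.
\end{itemize}

\begin{lemma}\label{lem:LH}
Assume that for every $y\in Y$ the composite
$\phi_y:W\to H^*(X)\to H^*(X_y)$
\begin{enumerate}
\item[(a)] vanishes on $W_\alpha$ whenever $y\notin Y_\alpha$, and
\item[(b)] maps $\bigoplus_{\alpha:\,y\in Y_\alpha}W_\alpha$ isomorphically
onto $H^*(X_y)$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item $H^*(X)\cong\bigoplus_\alpha H^*(Y_\alpha)\otimes W_\alpha$ as graded
$G$-representations. In particular, $H^*(X)$ is even.
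\item The map $\phi$ is injective and $H^*(X)=\phi(W)\oplus K$, where $K$ is
the space of classes that restrict to zero on every fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cR=\bigoplus_qR^qf_*\Q$. A class on $X$ defines a global section of
$\cR$, so $\phi$ induces a map to $\cR$ from the constant sheaf
$\underline W$ on $Y$. There is also the restriction map
$\underline W\to\bigoplus_\alpha\iota_{\alpha*}\underline{W_\alpha}$, where
$\iota_\alpha:Y_\alpha\to Y$ is the inclusion. Both maps are graded and
equivariant. By (a) and (b), on each stalk they are surjective and have the
same kernel. Hence
$\cR\cong\bigoplus_\alpha\iota_{\alpha*}\underline{W_\alpha}$ as quotients
of $\underline W$, and we get an equivariant isomorphism
\[
H^p(Y,\cR)\cong\bigoplus_\alpha H^p(Y_\alpha)\otimes W_\alpha.
\]
The $E_2$ page of the Leray spectral sequence thus lies in even total
degree, so all differentials vanish. As representations of $G$ are
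semisimple, (1) follows.

Since each $Y_\alpha$ is nonempty and connected, the composite
$W\to H^*(X)\to H^0(Y,\cR)$ is an isomorphism. The kernel of the second
arrow is $K$, because a section is zero exactly when all its germs are. This
proves (2).
\end{proof}

\section{Representations on the cohomology of the universal curve}
\label{s:curve}

Here we prove Theorem~\ref{thm:main}~(1). A fiber of $\pi$ is a tree of
lines, so its $H^2$ is spanned by one class of nonzero degree and one class
for each node. Write $\bar Q=\sum_{n\ge2}Q_n$, and let $(-)_n$ denote the
part of degree $n$ in the $x_i$.

\begin{proposition}\label{prop:curve}
For $n\ge3$, the cohomology of $\Mbar_{0,n+1}$ is even, and
\begin{equation}\label{eq:curve}
Q_n=(1+t)P_n+t\,(\sfs_{(1,1)}\circ\bar Q)_n.
\end{equation}
\end{proposition}

\begin{proof}
By induction, starting from the point $\Mbar_{0,3}$, we may assume that
$H^*(\Mbar_{0,m})$ is even for $m\le n$. Then so is each $H^*(D_{A,B})$.

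Let $\omega\in H^2(\Mbar_{0,n+1})$ be the sum of the classes of the $n$
marked sections of $\pi$. It is $\symS_n$-invariant and has total degree $n$
on each fiber. For a splitting $(A,B)$, let $E_A$ and $E_B$ be the boundary
divisors of $\Mbar_{0,n+1}$ swept out by $C_A$ and $C_B$ as $C$ moves in
$D_{A,B}$. Put
\[
\delta_{A,B}=[E_A]-[E_B]=-\delta_{B,A}\in H^2(\Mbar_{0,n+1}).
\]

Let $C$ be a fiber of $\pi$. Then $H^0(C)=\Q$, $H^1(C)=0$, and $H^2(C)$ has
the basis $\{e_v\}$ dual to the components $v$ of $C$. If $C\notin D_{A,B}$,
then $C$ misses $E_A$ and $E_B$, so $\delta_{A,B}|_C=0$. Suppose that
$C\in D_{A,B}$, and let $a\subset C_A$ and $b\subset C_B$ be the components
through the separating node. By the local form of $\pi$, the class
$[E_A]+[E_B]$ equals $\pi^*[D_{A,B}]$ and so vanishes on $C$. Thus
$\delta_{A,B}$ agrees with $2[E_A]$ on $C_B$ and with $-2[E_B]$ on $C_A$.
The intersections $E_A\cap C_B$ and $E_B\cap C_A$ consist of the node alone
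and are transverse. Therefore
\[
\delta_{A,B}|_C=2(e_b-e_a).
\]
As the dual graph of $C$ is a tree, these vectors, one for each node, form a
basis of the classes of total degree zero in $H^2(C)$. Together with $1$ and
$\omega|_C$, they form a basis of $H^*(C)$.

We may therefore apply Lemma~\ref{lem:LH} to $\pi$ with the pairs
$(Y_\alpha,W_\alpha)$ given by
\[
(\Mbar_{0,n},\ \Q1\oplus\Q\omega)
\qquad\text{and}\qquad
(D_{A,B},\ \Q\delta_{A,B}),
\]
one of the latter for each unordered splitting. Here $W$ is the external
direct sum of these spaces, and $\phi$ is the sum of the inclusions. We
obtain
\begin{align*}
H^*(\Mbar_{0,n+1})\cong{}&H^*(\Mbar_{0,n})\otimes(\Q1\oplus\Q\omega)\\
&\oplus\bigoplus_{\{A,B\}}H^*(M_A)\otimes H^*(M_B)\otimes\Q\delta_{A,B},
\end{align*}
which is even. Since $\delta_{B,A}=-\delta_{A,B}$, the last sum is the
anti-invariant part of the sum of $H^*(M_A)\otimes H^*(M_B)$ over ordered
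splittings, with degrees raised by two. By \S\ref{ss:plethysm}, its
characteristic is $t\,(\sfs_{(1,1)}\circ\bar Q)_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(1)]
Summing \eqref{eq:curve} over $n\ge3$ and using $Q_2=\sfh_2$ gives
\[
(1+t)P=Q+t(1+\sfh_1+\sfh_2)-t\,\sfs_{(1,1)}\circ\bar Q.
\]
Applying \eqref{eq:wedge} to $Q=1+\sfh_1+\bar Q$ gives
\[
\sfs_{(1,1)}\circ\bar Q=\sfs_{(1,1)}\circ Q-(1+\sfh_1)Q+(1+\sfh_1+\sfh_2).
\]
Substitute the second equality into the first.
\end{proof}

\section{Recursive algorithm}\label{s:recursion}

We turn to parts (2) and (3). The fibers of the Kapranov map are products of
smaller moduli spaces, so the hypotheses of Lemma~\ref{lem:LH} can be
checked by induction.

\subsection{Fibers of the Kapranov map}
Let $|I|\ge2$ and $C\in M_I$. Identify the component of $C$ carrying the
marking $\infty$ with $\CC\cup\{\infty\}$, and contract all other
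components. The marking $i\in I$ lands at a point $z_i\in\CC$. The function
$z:I\to\CC$ is nonconstant by stability, and it is well defined up to
$z\mapsto az+b$. This defines the map of Kapranov \cite{Kap},
\[
\kappa_I:M_I\lra\PP\bigl(\CC^I/\text{constants}\bigr)\cong\PP^{|I|-2},
\qquad C\longmapsto[z],
\]
which commutes with relabeling. For a partition $\rho$ of $I$, put
$M_\rho=\prod_{B\in\rho}M_B$ and $f_\rho=(f_B)_{B\in\rho}:M_I\to M_\rho$.

\begin{lemma}\label{lem:fibers}
The map $\kappa_I$ is a morphism. Let $F$ be its fiber over $[z]$, and let
$\tau$ be the partition of $I$ into the level sets of $z$.
\begin{enumerate}
\item If $z$ is nonconstant on $B\subset I$, then $f_B$ maps $F$ into the
fiber of $\kappa_B$ over $[z|_B]$.
\item The map $f_\tau$ restricts to a homeomorphism $F\to M_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z|_B$ is nonconstant, the component carrying $\infty$ keeps at least
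three special points when $I\setminus B$ is forgotten. It is therefore not
contracted, which gives (1).

The locus $z_i\ne z_j$ in $M_I$ is open, being the complement of the
divisors on which a node separates $\{i,j\}$ from $\infty$. On this locus,
for $k\neq i,j$, the affine coordinate $(z_k-z_i)/(z_j-z_i)$ is the cross
ratio $f_{\{i,j,k\}}$ by (1). These loci cover $M_I$, so $\kappa_I$ is a
morphism.

A curve $C\in F$ consists of $\CC\cup\{\infty\}$ together with, at the point
$z(B)$ for each $B\in\tau$, a marking if $|B|=1$, and a branch carrying the
markings $B$ otherwise. With its attaching node renamed $\infty$, this
branch is an arbitrary element of $M_B$, and it equals $f_B(C)$. So
$F\to M_\tau$ is a continuous bijection of compact Hausdorff spaces.
\end{proof}

\subsection{Recursive structure}

\begin{definition}
For $|I|\ge2$, let $V_I\subset H^*(M_I)$ be the space of classes that
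restrict to zero on every fiber of $\kappa_I$. For $|I|=1$, let
$V_I=H^*(M_I)=\Q$.
\end{definition}

These spaces are even by Proposition~\ref{prop:curve}, so they form a
species $V$. The K\"unneth formula makes $V_\rho$ a subspace of
$H^*(M_\rho)$.

\begin{proposition}\label{prop:kap}
For every nonempty finite set $I$, the pullbacks $f_\rho^*$, over all
partitions $\rho$ of $I$, define an isomorphism
\begin{equation}\label{eq:first}
\bigoplus_\rho V_\rho\xrightarrow{\ \cong\ }H^*(M_I).
\end{equation}
If $|I|\ge2$, there is also an isomorphism
\begin{equation}\label{eq:second}
H^*(M_I)\cong\bigoplus_{r\ge2}\Bigl(H^*(\PP^{r-2})\otimes
\bigoplus_{|\rho|=r}V_\rho\Bigr).
\end{equation}
Both are graded and equivariant for the permutations of $I$, which act
trivially on $H^*(\PP^{r-2})$.
\end{proposition}

\begin{proof}
We use induction on $|I|$, the case $|I|=1$ being the definition. Let
$|I|\ge2$. For each partition $\rho$ with $|\rho|\ge2$, let
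$Y_\rho\cong\PP^{|\rho|-2}$ be the linear space of all $[z]$ with $z$
constant on every block of $\rho$. We check the hypotheses of
Lemma~\ref{lem:LH} for $\kappa_I$, with $W_\rho=V_\rho$ and
$\phi=\sum_{|\rho|\ge2}f_\rho^*$. Let $[z]$, $F$ and $\tau$ be as in
Lemma~\ref{lem:fibers}. Then $[z]\in Y_\rho$ if and only if $\rho$ refines
$\tau$.

(a) If $[z]\notin Y_\rho$, then $z$ is nonconstant on some $B\in\rho$. By
Lemma~\ref{lem:fibers}~(1) and the definition of $V_B$, all classes in
$f_B^*V_B$ vanish on $F$. The space $f_\rho^*V_\rho$ is spanned by products
having such a factor, so it vanishes on $F$ too.

(b) The blocks $T$ of $\tau$ are proper subsets of $I$. By
Lemma~\ref{lem:fibers}~(2), the K\"unneth formula and \eqref{eq:first} for
these blocks,
\[
H^*(F)\cong\bigotimes_{T\in\tau}H^*(M_T)
\cong\bigoplus_{\rho\text{ refines }\tau}V_\rho,
\]
since a refinement of $\tau$ is a choice of a partition of each block.
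Forgetful maps compose, so from right to left this isomorphism is
$\phi_{[z]}$.

Lemma~\ref{lem:LH}~(2) now gives \eqref{eq:first}, because $K=V_I$ is the
summand of the partition with one block. Lemma~\ref{lem:LH}~(1) gives
\eqref{eq:second}, because a permutation $\sigma$ maps $Y_\rho$ linearly
onto $Y_{\sigma\rho}$ and hence respects hyperplane classes.
\end{proof}

\begin{example}
For $n=2,3$ the map $\kappa_{[n]}$ is an isomorphism, so $V_{[2]}=0$ and
$V_{[3]}=H^2(\PP^1)$. For $n=4$ it contracts four lines of the quintic del
Pezzo surface $\Mbar_{0,5}$, and $V_{[4]}$ is the pullback of
$H^{>0}(\PP^2)$. Thus \eqref{eq:first} gives
$Q_4=\sfh_4+t\,\sfh_3\sfh_1+(t+t^2)\sfh_4$. This agrees with the value
$(1+t)^2\sfh_4+t\,\sfs_{(3,1)}$ given by \eqref{eq:curve}.
\end{example}

\subsection{Recursion for $Q$}
It remains to take characteristics.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(2), (3) and of
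Theorem~\ref{thm:meaning}]
By \eqref{eq:sym}, the isomorphisms \eqref{eq:first} and \eqref{eq:second}
say that
\begin{align}
Q&=1+\ch V+\sum_{r\ge2}\sfh_r\circ\ch V=\Exp(\ch V),\label{eq:Q1}\\
Q&=1+\sfh_1+\sum_{r\ge2}(1+t+\dots+t^{r-2})(\sfh_r\circ\ch V).\label{eq:Q2}
\end{align}
Subtracting, we find that $S=\ch V$ solves
\begin{equation}\label{eq:rec}
S=\sfh_1+\sum_{r\ge3}(t+\dots+t^{r-2})(\sfh_r\circ S).
\end{equation}

The tree series $Q^+$ solves \eqref{eq:rec} as well. Indeed, $Q^+=\ch U^+$,
where $U^+_I=\Q$ for $|I|=1$, and otherwise $U^+_I$ has the positive trees
on $I$ as a basis, graded by twice the weight. Delete the root of such a
tree, and let $r+1$ be its valency. The tree is then equivalent to the
following data: a partition $\rho$ of $I$ into $r$ blocks, a root weight in
$\{1,\dots,r-2\}$, and a positive tree on each block with more than one
element. The blocks with one element are the inputs attached to the root.
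This bijection commutes with relabeling and adds weights, so \eqref{eq:sym}
gives \eqref{eq:rec} for $S=Q^+$. This is (2).

Finally, \eqref{eq:rec} has only one solution with $(S)_0=0$, since it
expresses $(S)_n$ in terms of the $(S)_m$ with $m<n$. Hence $Q^+=\ch V$,
which is Theorem~\ref{thm:meaning}, and \eqref{eq:Q1} becomes (3).
\end{proof}

\begin{remark}
The two results of \cite{CKL1} on which \cite{CKL2} relies follow from the
above. The wall-crossing formula \cite[Theorem~4.8]{CKL1} is
\eqref{eq:curve}. For \cite[Proposition~5.12]{CKL1}, allow the root weight
$0$ when deleting the root. The series of all weighted rooted trees is then
the sum over $r$ in \eqref{eq:Q2}. So $H^{2k}(\Mbar_{0,n+1})$ is the
permutation representation on the weighted rooted trees of weight $k$ on
$[n]$.
\end{remark}

\begin{remark}
The specialization $(x_1,x_2,\dots)=(q,0,0,\dots)$ sends $\sfs_{(n)}$ to
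$q^n$ and kills every Schur function with more than one row, so it extracts
the invariant part. It commutes with raising all variables to the $r$-th
power, and hence with plethysm. Applied to Theorem~\ref{thm:main}, it gives
the recursions of \cite[Theorem~1.7]{CKL2} for the Poincar\'e polynomials of
$\Mbar_{0,n}/\symS_n$ and $\Mbar_{0,n+1}/\symS_n$.
\end{remark}

\end{document}
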